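\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{titlesec}
\usepackage{hyperref}

\titleformat{\section}{\normalfont\scshape\centering\Large}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection}{0.5em}{}[.]

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alb}{Alb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\title{A short proof of the toric additivity criterion\\ for existence of N\'eron models}
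\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Orecchia proved that a toric additive abelian scheme over a regular base of characteristic zero has a N\'eron model. We give a short proof. A dimension count in one Tate module leads to an integer $N$ such that $N$ times any section extends to the semiabelian model. The N\'eron model is then the smooth locus of the normalization of the semiabelian model along multiplication by $N$. The argument works in every characteristic, uses only an equality of toric ranks, and produces a scheme.
\end{abstract}

\tableofcontents

\section*{Introduction}

\subsection*{N\'eron models over a base of higher dimension}
Let $S$ be a regular, locally noetherian scheme, $D\subset S$ a normal crossing divisor and $U=S\setminus D$. Let $\cA/S$ be a semiabelian scheme whose restriction $A=\cA_U$ is an abelian scheme. This notation is fixed throughout.

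A \emph{N\'eron model} of $A$ over $S$ is a smooth, separated algebraic space $\cN/S$ of finite type, with an identification $\cN_U=A$, such that for every smooth $S$-scheme $T$ the restriction map
$$\Hom_S(T,\cN)\to\Hom_U(T_U,A)$$
is bijective. N\'eron's theorem provides one when $\dim S=1$. Holmes \cite{Hol19} discovered that in higher dimension there may be none, even for jacobians. Orecchia then isolated a condition on the maximal tori in the fibres of $\cA$, \emph{toric additivity}, which guarantees existence. He treated jacobians in \cite{Ore18b}, and abelian schemes in characteristic zero in \cite{Ore19}.

\subsection*{Results}
The statement to be reproved is the main theorem of \cite{Ore19}.

\begin{theorem}[{\cite[Theorem 4.8]{Ore19}}]\label{thm:orecchia}
If $S$ is a $\Q$-scheme and $\cA/S$ is toric additive, then $A$ has a N\'eron model over $S$.
\end{theorem}

Toric additivity asks that a certain map of lattices be an isomorphism. We use only that the two lattices have equal rank, a condition named \emph{weak toric additivity} in \cite{Ore19}; see Definition \ref{def:TA}. The hypothesis on the characteristic is not needed either. Thus Theorem \ref{thm:orecchia} is a special case of the following.

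\begin{theorem}\label{thm:main}
If $\cA/S$ is weakly toric additive, then $A$ has a N\'eron model over $S$, and this model is a scheme.
\end{theorem}

The question whether the characteristic hypothesis can be dropped is raised in \cite[Remark 4.13]{Ore19}. Theorem \ref{thm:main} covers more cases in characteristic zero as well, such as the example of \cite[\S3.4]{Ore19}, which is weakly toric additive without being toric additive.

\subsection*{On the proof of Theorem \ref{thm:main}}
The proof consists of four statements about sections $\sigma\in A(U)$.
\begin{itemize}
\item[i)] Over a strictly local base, a multiple of $\sigma$ is infinitely $l$-divisible. Indeed, the systems of $l$-power division points of $\sigma$ form an affine space over $\Q_l$. The monodromy around each branch of $D$ fixes an affine subspace, and the equality of ranks forces these subspaces to meet.
\item[ii)] The closure of $\sigma$ in $\cA$ maps isomorphically onto an open subscheme of $S$. The reason is that an infinitely divisible point of a semiabelian variety over a function field is constant, so that the closure has finite fibres.
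\item[iii)] There is a single integer $N$ such that $N\sigma$ extends to a section of $\cA$, for every $\sigma$ and after every smooth base change.
\item[iv)] Consequently $\sigma$ extends to the normalization of $\cA$ along $[N]\colon A\to A$. A translation argument shows that it lands in the smooth locus, which is therefore the N\'eron model.
\end{itemize}
The main inputs are the classical theory over a discrete valuation ring, Abhyankar's lemma and Zariski's main theorem. No result of \cite{Ore19} is used, nor any other result on N\'eron models or on extension of sections over a base of dimension greater than one.

\subsection*{Relation with earlier work}
To our knowledge, the only previous proof of Theorem \ref{thm:orecchia} is the original one, which grew out of the thesis \cite{Ore18a}. It builds auxiliary ``test-N\'eron models'' \'etale locally from the monodromy pairing, proves them unique in order to glue them, and compares them along tame covers by Weil restriction. The mapping property is then obtained by flattening and blowing up in dimension two, and by infinitesimal lifting and induction in higher dimension. None of these steps is needed here.

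Several ideas below have precedents. The link between toric additivity and independence of the inertia actions on the Tate module is Orecchia's, and the dimension count in i) is a rational version of \cite[Lemma 1.7, Theorem 3.6]{Ore19}. We apply it to the division points of a section. Statements i) and ii) are an $l$-adic counterpart of the principle that a normal function extends when its local cohomological invariant vanishes; see Brosnan, Pearlstein and Saito \cite{BPS08}. Using $l$-adic information to prove constancy along the fibres of a birational morphism is in the spirit of Grothendieck \cite{Gro66}.

For jacobians, Holmes \cite{Hol17} proves that N\'eron models are of finite type by means of bounds along traits, and deduces that a multiple of each section extends to the identity component. Statement iv) is a converse to that deduction. The model in iv) is analogous to the saturated model of a jacobian, which Holmes, Molcho, Orecchia and Poiret \cite{HMOP23} construct using logarithmic geometry. Kim \cite{Kim24} transports the N\'eron property along \'etale homomorphisms and covers N\'eron models by translates of an open subgroup, in the setting of Lagrangian fibrations.

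\subsection*{Outline}
Section \ref{sec:background} contains the definitions, the classical results that we quote, and three elementary lemmas. Section \ref{sec:sections} proves i), ii) and iii). Section \ref{sec:construction} proves iv) and the theorem.

\section{Background on semiabelian schemes}\label{sec:background}

\subsection{Toric additivity}
A \emph{semiabelian scheme} is a smooth, separated, commutative group scheme of finite type whose fibres are extensions of abelian varieties by tori. The \emph{toric rank} $\mu(s)$ is the dimension of the maximal torus of $\cA_s$. It does not change under field extension, so we use the same letter after any base change.

\begin{definition}[{\cite[\S3]{Ore19}}]\label{def:TA}
Let $s$ be a geometric point of $S$ and $S'$ the strict henselization of $S$ at $s$. Let $\zeta_1,\ldots,\zeta_n$ be the generic points of $D\times_SS'$, and let $X,X_1,\ldots,X_n$ be the character groups of the maximal tori of $\cA$ over $s,\zeta_1,\ldots,\zeta_n$. Then $\cA/S$ is \emph{toric additive} if for every $s$ the specialization maps induce an isomorphism $X\to X_1\oplus\cdots\oplus X_n$. It is \emph{weakly toric additive} if for every $s$
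\begin{equation}\label{eq:WTA}
\mu(s)=\mu(\zeta_1)+\cdots+\mu(\zeta_n).
\end{equation}
\end{definition}

The first condition implies the second by taking ranks.

\begin{lemma}\label{lem:basechange}
Let $T\to S$ be smooth. Then $T$ is regular and $D_T$ is a normal crossing divisor. If $\cA/S$ is weakly toric additive, so is $\cA_T/T$.
\end{lemma}
\begin{proof}
Let $T'\to S'$ be the map of strict henselizations at a geometric point of $T$ and at its image. The scheme $T'$ is regular, and a regular system of parameters of $S'$ pulls back to part of one of $T'$. So the preimage of the branch $\overline{\{\zeta_i\}}$ is regular and local, hence irreducible. By flatness its generic point lies over $\zeta_i$. Thus each term of \eqref{eq:WTA} is the same for $T'$ as for $S'$.
\end{proof}

\subsection{Classical results}
From here until \S\ref{subs:end}, the scheme $S$ is noetherian and integral, with function field $K$. Let $K^s$ be a separable closure, $G=\Gal(K^s|K)$, and $d=\dim A_K$. For a prime $l$ invertible on $S$, put $V=T_lA(K^s)\otimes_{\Z_l}\Q_l$. By a \emph{trait through} a point $s\in S$ we mean a discrete valuation ring $R$ with fraction field $K$ that dominates $\cO_{S,s}$.

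\begin{itemize}
\item[(A)] \emph{Multiplication maps.} The function $\mu$ is upper semicontinuous \cite[I, 2.4]{FC90}. For $m\geq1$ the map $[m]\colon\cA\to\cA$ is flat, quasi-finite and surjective, and it is \'etale if $m$ is invertible on $S$ \cite[\S7.3]{BLR90}. Its degree on $\cA_s$ is $m^{2d-\mu(s)}$. A separated, flat, quasi-finite morphism of noetherian schemes whose fibres have constant degree is finite \cite[II, 1.19]{DR73}. Hence $[m]$ is finite over any subscheme of $S$ on which $\mu$ is constant.

\item[(B)] \emph{N\'eron's theorem.} Over a trait $R$, the abelian variety $A_K$ has a N\'eron model, whose identity component is $\cA_R$ \cite[1.3/2, 7.4/3]{BLR90}. Let $e_R$ be the order of its group of components. Then for every smooth $R$-scheme $Y$ and every $K$-morphism $f\colon Y_K\to A_K$, the multiple $e_Rf$ extends to $Y\to\cA_R$. In particular $e_RA(K)\subset\cA(R)$.

\item[(C)] \emph{Inertia.} Let $R$ be a trait through $s$. Embed its strict henselization $R^{sh}$ in $K^s$, and let $I\subset G$ be the subgroup fixing $R^{sh}$. The invariants $V^I$ are the rational Tate module of the closed fibre of $\cA_R$, so that $\dim V/V^I=\mu(s)$. The group $I$ acts unipotently on $V$, hence through a pro-$l$ quotient. See \cite[IX, 2.2 and 3.5]{SGA7}.

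\item[(D)] \emph{Abhyankar's lemma} \cite[XIII, 5.2, 5.3]{SGA1}. Let $S$ be strictly local, and let $t_1,\ldots,t_n$ be equations for the branches of $D$. A finite extension of $K$ that is unramified over $U$ and tame at $\zeta_1,\ldots,\zeta_n$ is contained in $K(t_1^{1/m},\ldots,t_n^{1/m})$ for some $m$ invertible on $S$. The Galois group of the latter field is the product of its inertia groups at the $\zeta_i$.

\item[(E)] \emph{Zariski's main theorem} \cite[8.12.10]{EGA}. A separated, quasi-finite, birational morphism from an integral scheme to a normal integral scheme is an open immersion. The schemes need not be noetherian.
\end{itemize}

\subsection{Valuations and divisible points}
The next two lemmas are well known.

\begin{lemma}\label{lem:trait}
Let $O$ be a noetherian local domain that is not a field. Then $O$ is dominated by a discrete valuation ring with the same fraction field, whose residue field is finitely generated over that of $O$. In particular there is a trait through every point of $D$.
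\end{lemma}
\begin{proof}
Blow up the closed point of $\Spec O$ and take the local ring at a generic point of the exceptional divisor. This is a one-dimensional noetherian domain dominating $O$, with the same fraction field and a finitely generated residue field extension. By the Krull--Akizuki theorem its normalization is a Dedekind domain with finite residue field extensions. Localize it at a maximal ideal.
\end{proof}

\begin{lemma}\label{lem:constant}
Let $H$ be a semiabelian variety over a field $k$, let $k'/k$ be a finitely generated extension, and let $l$ be a prime. If $y\in\bigcap_r l^rH(k')$, then the image of $y\colon\Spec k'\to H$ is a closed point.
\end{lemma}
\begin{proof}
Replacing $k$ by $\bar k$ and $k'$ by a compositum $k'\bar k$, we may assume that $k$ is algebraically closed. We show that $y\in H(k)$. Write $H$ as an extension of an abelian variety $B$ by $\mathbb G_m^a$. As $H(k)\to B(k)$ is surjective, there is an exact sequence
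$$0\to(k'^{\times}/k^\times)^a\to H(k')/H(k)\to B(k')/B(k).$$
Let $Y$ be a normal projective $k$-variety with function field $k'$. Then $k'^{\times}/k^\times$ embeds in the group of Weil divisors of $Y$. Also $B(k')/B(k)=\Hom(\Alb Y,B)$, where the Albanese variety $\Alb Y$ is universal for rational maps from $Y$ to abelian varieties \cite[II, \S3]{Lan59}. Both groups are free abelian, hence so is $H(k')/H(k)$. In a free abelian group only $0$ is divisible by all powers of $l$.
\end{proof}

\section{Extending sections to the semiabelian model}\label{sec:sections}

\subsection{The monodromy action on division points}
The equality \eqref{eq:WTA} enters the proof only through the following proposition.

\begin{proposition}\label{prop:divisible}
Let $S$ be strictly local with closed point $s\in D$, and suppose that \eqref{eq:WTA} holds at $s$. Let $l$ be a prime invertible on $S$. For every $\sigma\in A(U)$ there is an integer $m\geq1$ with $m\sigma\in\bigcap_r l^rA(K)$.
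\end{proposition}
\begin{proof}
Put $R_i=\cO_{S,\zeta_i}$, and choose $R_i^{sh}\subset K^s$ and $I_i\subset G$ as in (C). By (B) we may replace $\sigma$ by a multiple and assume that $\sigma\in\cA(R_i)$ for all $i$. Consider the set
$$E=\bigl\{(x_r)_{r\geq0}\ :\ x_r\in A(K^s),\ \ lx_{r+1}=x_r,\ \ x_0-\sigma\text{ is killed by a power of }l\bigr\}.$$
The same formula with $0$ in place of $\sigma$ describes $V$. Hence $E$ is an affine space under $V$, and $G$ acts compatibly on both.

\textbf{Step 1: each $I_i$ has a fixed point in $E$.} The map $[l]$ is \'etale and surjective, so the group $\cA(R_i^{sh})$ is $l$-divisible. Dividing $\sigma$ repeatedly by $l$ in this group gives a point $p_i\in E$ fixed by $I_i$. The fixed locus of $I_i$ in $E$ is then $p_i+V^{I_i}$.

\textbf{Step 2: a point of $E$ or $V$ fixed by all the $I_i$ is fixed by $G$.} Let $L\subset K^s$ be the Galois extension of $K$ generated by the terms $x_r$ of all elements of $E$. The terms of the elements of $V$, being differences of these, also lie in $A(L)$. Each $x_r$ is a point of a finite \'etale $U$-scheme $[l^{a+r}]^{-1}(l^a\sigma)$ for some $a\geq 0$, so $L$ is unramified over $U$. Taking $p_i$ as origin identifies the action of $I_i$ on $E$ with its action on $V$. By (C), the image of $I_i$ in $\Gal(L|K)$ is therefore a pro-$l$ group, and $L$ is tame at $\zeta_i$. Now (D) shows that an element of $L$ fixed by all the $I_i$ belongs to $K$.

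\textbf{Step 3: the fixed loci meet.} Consider the linear map
$$\alpha\colon V\to\bigoplus_{i=1}^nV/V^{I_i}.$$
By (C) and \eqref{eq:WTA}, its target has dimension $\sum_i\mu(\zeta_i)=\mu(s)$. By Step 2 its kernel is $V^G$. Choose a trait through $s$, with inertia group $I\subset G$. Then $V^G\subset V^I$, and $V^I$ has codimension $\mu(s)$ by (C). So $\alpha$ has rank at least $\mu(s)$, and is surjective.

Pick any $p\in E$, and then $v\in V$ with $v\equiv p_i-p \pmod{V^{I_i}}$ for all $i$. The point $(x_r)=p+v$ of $E$ is fixed by every $I_i$. By Step 2, all the $x_r$ lie in $A(K)$. If $l^a$ kills $x_0-\sigma$, then $l^a\sigma=l^r(l^ax_r)$ for every $r$.
\end{proof}

\subsection{The closure of a section}
We now turn divisibility into a geometric statement.

\begin{proposition}\label{prop:graph}
Suppose that $\cA/S$ is weakly toric additive. Let $\sigma\in A(U)$ and let $\Gamma\subset\cA$ be the schematic closure of $\sigma(U)$. Then $\Gamma\to S$ is an open immersion.
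\end{proposition}
\begin{proof}
The scheme $\Gamma$ is integral, and $\Gamma\to S$ is separated, of finite type, and an isomorphism over $U$. By (E) it suffices to prove that the fibre $\Gamma_s$ is finite for each $s\in D$. Schematic closure commutes with flat base change, so we may assume that $S$ is strictly local with closed point $s$. Fix a prime $l$ invertible on $S$, and take $m$ as in Proposition \ref{prop:divisible}.

Let $x\in\Gamma_s$. Lemma \ref{lem:trait}, applied to $\cO_{\Gamma,x}$, gives a trait $R$ through $s$ whose residue field $k'$ is finitely generated over $k(s)$. The morphism $\Spec R\to\Gamma\subset\cA$ shows that $\sigma\in\cA(R)$, and that its reduction $\bar\sigma\in\cA_s(k')$ has image $x$. By (B),
$$e_Rm\,\sigma\in l^re_RA(K)\subset l^r\cA(R)\qquad\text{for all }r.$$
Reducing, we find $e_Rm\,\bar\sigma\in\bigcap_rl^r\cA_s(k')$. By Lemma \ref{lem:constant}, $[e_Rm](x)$ is a closed point of $\cA_s$. As $[e_Rm]$ is finite on $\cA_s$, the point $x$ is closed too. So $\Gamma_s$ is a scheme of finite type over a field all of whose points are closed, and it is finite.
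\end{proof}

\subsection{A uniform multiple}
For a smooth $S$-scheme $T$, the open subscheme $T_U$ is schematically dense in $T$. An $S$-morphism from $T_U$ to a separated $S$-scheme thus has at most one extension to $T$. In particular the existence of an extension is local on $T$, and may be checked for $T$ affine and integral.

\begin{proposition}\label{prop:multiple}
Suppose that $\cA/S$ is weakly toric additive. There is an integer $N\geq1$ with the following property:
\begin{itemize}
\item[$(\star)$] for every smooth $S$-scheme $T$ and every $\sigma\in A(T_U)$, the multiple $N\sigma$ extends to an element of $\cA(T)$.
\end{itemize}
\end{proposition}
\begin{proof}
For each $s\in D$ choose a trait $R_s$ through $s$ and put $e_s=e_{R_s}$. For $s\in U$ put $e_s=1$. Define
$$N=\prod_\eta e_\eta,$$
where $\eta$ runs over the finitely many generic points of the closed subsets $\{\mu\geq j\}$ of $S$, for $0\leq j\leq d$.

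Let $T$ and $\sigma$ be given, with $T$ affine and integral. View $\sigma$ as a section of $\cA_T$ over $T_U$, and for $m\geq 1$ let $\Gamma_m\subset\cA_T$ be the schematic closure of $m\sigma$. By Lemma \ref{lem:basechange} and Proposition \ref{prop:graph}, $\Gamma_m$ maps isomorphically onto an open subscheme $W_m\subset T$. We have to show that $W_N=T$.

\textbf{Step 1: if $e_s$ divides $m$, then $W_m$ contains the fibre $T_s$.} This is clear for $s\in U$. Let $s\in D$ and $R=R_s$. By (B), the restriction of $m\sigma$ to $T_K$ extends to a $T$-morphism $T_R\to\cA_T$. Its image lies in $\Gamma_m$, because $T_K$ is dense in $T_R$. So $W_m$ contains the image of $T_R\to T$, which contains $T_s$.

\textbf{Step 2: specialization at constant toric rank.} Let $t\in T$ lie over $s\in S$, and put $e=e_s$. Let $\eta$ be the generic point of an irreducible component of $\{\mu\geq\mu(s)\}$ containing $s$. By semicontinuity $\mu(\eta)=\mu(s)$. As $T\to S$ is flat, $t$ has a generization $t'$ over $\eta$. Step 1 gives
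$$t'\in W_N,\qquad t\in W_{eN}.$$
Both points lie in the locally closed subset $Z\subset T$ where the toric rank equals $\mu(s)$. Give $Z$ its reduced structure.

The morphism $[e]$ maps $\Gamma_N$ into $\Gamma_{eN}$, and this map corresponds to an inclusion $W_N\subset W_{eN}$. By (A), $[e]$ is finite over $Z$, hence closed. Therefore $W_N\cap Z$ is closed in $W_{eN}\cap Z$. Since it contains $t'$, it contains $t$.
\end{proof}

\section{Construction of the N\'eron model}\label{sec:construction}

\subsection{Normalizing along multiplication by $N$}
Property $(\star)$ alone is enough to write down the model.

\begin{proposition}\label{prop:construction}
If some integer $N\geq1$ satisfies $(\star)$, then $A$ has a N\'eron model over $S$, and it is a scheme.
\end{proposition}
\begin{proof}
\textbf{Step 1: the model.} The schemes $A$ and $\cA$ are regular and integral. The composite of $[N]\colon A\to A$ with the inclusion $A\subset\cA$ induces a finite extension $F\subset F'$ of function fields. Let
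$$\pi\colon P\to\cA$$
be the normalization of $\cA$ in $F'$. Since $[N]\colon A\to A$ is finite and $A$ is normal, we have $P_U=A$ and $\pi_U=[N]$. Define $\cN$ to be the largest open subscheme of $P$ that is smooth over $S$. Then $\cN_U=A$, and $\cN$ is separated over $S$ because $\pi$ is affine.

If $F'/F$ is separable, for instance in characteristic zero, then $\pi$ is finite. In general, the normalization of $\cA$ in the maximal separable subextension is finite over $\cA$, and $P$ is homeomorphic to it because the remaining extension is purely inseparable. In either case the topological space of $P$ is noetherian. Hence $\cN$ is quasi-compact, and so of finite type over $S$.

\textbf{Step 2: lifting a translation.} Let $T$ be smooth over $S$ and $\sigma\in A(T_U)$. It remains to extend $\sigma$ to $T\to\cN$, and we may assume that $T$ is affine and integral. The schemes $\cA_T$ and $P_T$ are smooth over $\cA$ and $P$ respectively, hence normal. Each contains the integral scheme $A_{T_U}$ as a dense open subscheme, so both are integral.

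By $(\star)$, the multiple $N\sigma$ extends to some $\tau\in\cA(T)$. Consider the separated, quasi-finite morphism
$$h\colon\cA_T\to\cA_T,\qquad a\mapsto Na+\tau.$$
Over $T_U$ it is the translation $a\mapsto a+\sigma$ followed by $\pi_T$. Since $\pi_T$ is an integral morphism and $\cA_T$ is normal, this translation extends to a morphism
$$g\colon\cA_T\to P_T\qquad\text{with}\qquad\pi_T\circ g=h.$$
Indeed, over an affine open of the target of $h$, functions on $P_T$ pull back to rational functions that are integral over $\cO_{\cA_T}$, hence regular.

\textbf{Step 3: the lift lands in the smooth locus.} The morphism $g$ is birational, and it is separated and quasi-finite because $h$ is. By (E) it is an open immersion. The composite
$$q\colon\cA_T\xrightarrow{\ g\ }P_T\longrightarrow P$$
is therefore smooth, and its source is smooth over $S$. Smoothness over $S$ descends along smooth surjections \cite[17.7.7]{EGA}, so the open image of $q$ is smooth over $S$. In other words, $q$ factors through $\cN$. Composing $q$ with the zero section of $\cA_T$ gives an $S$-morphism $T\to\cN$ whose restriction to $T_U$ is $\sigma$.
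\end{proof}

\subsection{Conclusion}\label{subs:end}
We return to an arbitrary regular, locally noetherian base $S$.

\begin{proof}[Proof of Theorems \ref{thm:orecchia} and \ref{thm:main}]
Toric additivity implies weak toric additivity, so it is enough to prove Theorem \ref{thm:main}. Cover $S$ by integral affine open subschemes. Over each of them, Propositions \ref{prop:multiple} and \ref{prop:construction} provide a N\'eron model that is a scheme. A N\'eron model restricts to a N\'eron model over any open subscheme, and the mapping property makes it unique up to unique isomorphism. So these models glue to a smooth, separated $S$-scheme $\cN$ of finite type with $\cN_U=A$. For a smooth $S$-scheme $T$, an element of $A(T_U)$ extends uniquely to $\cN$ locally on $T$, hence on all of $T$.
\end{proof}

\begin{thebibliography}{HMOP23}

\bibitem[BLR90]{BLR90}
S.~Bosch, W.~L\"utkebohmert and M.~Raynaud.
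\newblock \emph{N\'eron Models}.
\newblock Ergebnisse der Mathematik und ihrer Grenzgebiete (3) 21, Springer, 1990.

\bibitem[BPS08]{BPS08}
P.~Brosnan, G.~Pearlstein and M.~Saito.
\newblock A generalization of the N\'eron models of Green, Griffiths and Kerr.
\newblock arXiv:0809.5185, 2008.

\bibitem[DR73]{DR73}
P.~Deligne and M.~Rapoport.
\newblock Les sch\'emas de modules de courbes elliptiques.
\newblock In \emph{Modular Functions of One Variable II}, Lecture Notes in Mathematics 349, Springer, 1973.

\bibitem[EGA IV]{EGA}
A.~Grothendieck and J.~Dieudonn\'e.
\newblock \'El\'ements de g\'eom\'etrie alg\'ebrique IV, parts 3 and 4.
\newblock \emph{Publ. Math. IH\'ES} 28 (1966) and 32 (1967).

\bibitem[FC90]{FC90}
G.~Faltings and C.-L.~Chai.
\newblock \emph{Degeneration of Abelian Varieties}.
\newblock Springer, 1990.

\bibitem[Gro66]{Gro66}
A.~Grothendieck.
\newblock Un th\'eor\`eme sur les homomorphismes de sch\'emas ab\'eliens.
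\newblock \emph{Invent. Math.} 2 (1966), 59--78.

\bibitem[HMOP23]{HMOP23}
D.~Holmes, S.~Molcho, G.~Orecchia and T.~Poiret.
\newblock Models of Jacobians of curves.
\newblock \emph{J. reine angew. Math.}, 2023. arXiv:2007.10792.

\bibitem[Hol17]{Hol17}
D.~Holmes.
\newblock Quasi-compactness of N\'eron models, and an application to torsion points.
\newblock \emph{Manuscripta Math.}, 2017. arXiv:1604.01155.

\bibitem[Hol19]{Hol19}
D.~Holmes.
\newblock N\'eron models of jacobians over base schemes of dimension greater than 1.
\newblock \emph{J. reine angew. Math.}, 2019. arXiv:1402.0647.

\bibitem[Kim24]{Kim24}
Y.-J.~Kim.
\newblock The N\'eron model of a higher-dimensional Lagrangian fibration.
\newblock arXiv:2410.21193, 2024.

\bibitem[Lan59]{Lan59}
S.~Lang.
\newblock \emph{Abelian Varieties}.
\newblock Interscience, 1959.

\bibitem[Ore18a]{Ore18a}
G.~Orecchia.
\newblock \emph{A monodromy criterion for existence of N\'eron models and a result on semi-factoriality}.
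\newblock PhD thesis, Leiden University, 2018.

\bibitem[Ore18b]{Ore18b}
G.~Orecchia.
\newblock A criterion for existence of N\'eron models of jacobians.
\newblock arXiv:1806.05552, 2018.

\bibitem[Ore19]{Ore19}
G.~Orecchia.
\newblock A monodromy criterion for existence of N\'eron models of abelian schemes in characteristic zero.
\newblock arXiv:1904.03886, 2019.

\bibitem[SGA1]{SGA1}
A.~Grothendieck.
\newblock \emph{Rev\^etements \'etales et groupe fondamental}.
\newblock Lecture Notes in Mathematics 224, Springer, 1971.

\bibitem[SGA7]{SGA7}
A.~Grothendieck, M.~Raynaud and D.~S.~Rim.
\newblock \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}.
\newblock Lecture Notes in Mathematics 288, Springer, 1972.

\end{thebibliography}

\end{document}
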